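# A short proof that quasi-isometries to graphs of bounded line-width can be made additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Scott and Seymour proved that a quasi-isometry to a graph of bounded path-width, or more generally bounded line-width, has only additive error once the edges of the target are given suitable non-negative integer lengths. We give a short, self-contained proof of the full theorem, including arbitrary infinite graphs. For an $(L,C)$-quasi-isometry and line-width $k$, we obtain additive error $O(2^k(L+C)^5)$, with edge lengths bounded independently of $k$.

## 1. Introduction

Graphs may be infinite, and need not be connected or locally finite. A map $\phi:V(G)\to V(H)$ is an *$(L,C)$-quasi-isometry* if
$$\operatorname{dist}_H(\phi(u),\phi(v))\le L\operatorname{dist}_G(u,v)+C,\qquad \operatorname{dist}_G(u,v)\le L\operatorname{dist}_H(\phi(u),\phi(v))+C$$
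whenever the distance on the right is finite, and every vertex of $H$ is within distance $C$ of $\phi(V(G))$. Given weights $w:E(H)\to\{0,1,2,\dots\}$, let $\operatorname{dist}_w(x,y)$ be the least weight of a path from $x$ to $y$. Quasi-isometries to $(H,w)$ are defined using $\operatorname{dist}_w$ in place of $\operatorname{dist}_H$.

A *line-decomposition* of $H$ is a family of subsets of $V(H)$, called *bags*, indexed by a linearly ordered set, such that:

- the bags containing any given vertex form a nonempty interval;
- the two ends of each edge lie in a common bag.

Adjacent vertices have intersecting intervals, so **a walk that meets two bags meets every bag between them**. The graph has *line-width* at most $k$ if it has a line-decomposition with all bags of size at most $k+1$. Path-width is defined in the same way, with a set of integers as the index set. Thus line-width is at most path-width, and they agree for finite graphs.

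We prove the following.

**Theorem 1.** *Let $L,C\ge1$ and $k\ge0$ be integers, and put*
$$c=2L(L+2C)+2C+1,\qquad C'=2^{k+6}(L+C)c^2 .$$
*Let $\phi$ be an $(L,C)$-quasi-isometry from a graph $G$ to a graph $H$ of line-width at most $k$. Then there is $w:E(H)\to\{0,1,\dots,5c\}$ such that*
$$\operatorname{dist}_G(u,v)-5c\ \le\ \operatorname{dist}_w(\phi(u),\phi(v))\ \le\ \operatorname{dist}_G(u,v)+C'$$
*for all $u,v\in V(G)$, and every vertex of $H$ is within weighted distance $5cC$ of $\phi(V(G))$. In particular, the same map $\phi$ is a $(1,C')$-quasi-isometry from $G$ to $(H,w)$.*

Arbitrary real $L,C\ge0$ are covered by increasing them to positive integers.

### Previous results

Apart from the explicit constants, Theorem 1 is the main theorem of Nguyen, Scott and Seymour in its strongest form [6, 1.7 and 2.1]. For the path-width version they state that the additive error can be taken to be $\max(L,C)^{O(k)}$. Theirs is the only previous proof I know.

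Earlier, Chepoi, Dragan, Newman, Rabinovich and Vaxès [3], and also Kerr [5], showed that a graph quasi-isometric to a tree is quasi-isometric to a tree with only additive error. More recent additive results concern cacti (Papasoglu and Swenson [7]) and graphs with no fat $K_{2,t}$ minor (Chakraborty and Vaxès [2]). These do not cover all graphs of bounded path-width. Davies, Hatzel and Hickingbotham [4] showed that some restriction on $H$ is necessary.

### What is new

The proof in [6] finds a geodesic of $G$ passing near every bag, converts it to a weighted path of $H$, and applies induction far from that path. Each inductive step builds a new source graph and a new quasi-isometry with worse constants. For infinite graphs the geodesic need not exist. Two further sections supply a substitute, using cofinal sequences of bags, Ramsey's theorem, König's lemma and an enlargement of $G$.

We use $G$ only to define a pseudometric $d$ on $V(H)$ and to supply certain walks in $H$, called *trips*, which obey a speed limit with respect to $d$. This simplifies the proof in three ways.

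1. A trip avoiding a set $Y$ is a trip in $H-Y$ with the same constants. So the induction simply deletes vertices, and needs no buffer zones or auxiliary graphs.
2. A fastest trip replaces the geodesic. It already lies in $H$, and its timetable gives the edge weights by a one-line formula.
3. The infinite case needs only one application of Tychonoff's theorem, followed by filling gaps with trips.

Since the parameters do not change during the induction, the bounds also improve. The error is $2^k$ times a fixed polynomial in $L$ and $C$. Neither the largest weight nor the error in the lower bound depends on $k$.

From [6] I keep the outline of the induction: remove something that meets every bag, make the edges between the two parts heavy, and split a route at its first and last contact with the removed part. Reducing path-width by deleting shortest paths also appears in work of Abraham, Filtser, Gupta and Neiman [1]. Lengths given by differences of heights are familiar from layering arguments [2, 3], and the last-visit rule in Lemma 4 is the usual loop-erasure of a walk. The only external result used is Tychonoff's theorem.

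## 2. Trips

Throughout Sections 2–4, fix integers $N,c\ge1$. Let $H$ be a graph, and let $d$ be a pseudometric on $V(H)$, with the value $\infty$ allowed, such that
$$d(x,y)\le c\quad\text{for every edge }xy\text{ of }H. \tag{1}$$

A *time* is an element of $\mathbb T=\frac1N\mathbb Z$, and intervals of times are taken in $\mathbb T$. A *walk* is a map from a nonempty interval of times, finite or infinite, to $V(H)$ that sends consecutive times to equal or adjacent vertices. A *trip* is a walk $\gamma$ on a finite interval $[p,q]$ such that
$$d(\gamma(s),\gamma(t))\le |s-t|+c\quad\text{for all }s,t\in[p,q]. \tag{2}$$
It goes from $\gamma(p)$ to $\gamma(q)$ and has *duration* $q-p$. A trip remains a trip if we shift it in time, reverse it, restrict it to a subinterval, or prolong it by waiting at either end.

Define
$$\rho(x,y)=c+\text{the least duration of a trip in $H$ from $x$ to $y$},$$
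with $\rho(x,y)=\infty$ if there is no such trip. A trip attaining the minimum is *fastest*. The function $\rho$ is symmetric, and $d\le\rho$ by (2). Also $\rho(x,x)=c$, and $\rho(x,y)\le c+1$ for every edge $xy$, by (1). Restricting a trip $\gamma$ to a subinterval shows that
$$\rho(\gamma(s),\gamma(t))\le|s-t|+c. \tag{3}$$

A map $\gamma$ from a set of times to $V(H)$ is *$b$-straight* if
$$\big|\,\rho(\gamma(s),\gamma(t))-|s-t|\,\big|\le b$$
for all $s,t$ in its domain.

**Lemma 2.** *The function $\rho$ satisfies the triangle inequality, and hence is finite if $H$ is connected. Every fastest trip is $c$-straight.*

*Proof.* Suppose $\rho(x,y)$ and $\rho(y,z)$ are finite. Take a fastest trip from $x$ to $y$, ending at time $p$. Wait at $y$ until time $p+c$, and then take a fastest trip to $z$. The resulting walk $\gamma$ satisfies (2) if both times are at most $p+c$, or both are at least $p$. In the remaining case, say $s<p$ and $t>p+c$, we have
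$$d(\gamma(s),\gamma(t))\le d(\gamma(s),y)+d(y,\gamma(t))\le(p-s+c)+(t-p)=t-s+c .$$
So $\gamma$ is a trip. Its duration is $\rho(x,y)+\rho(y,z)-c$, which gives $\rho(x,z)\le\rho(x,y)+\rho(y,z)$.

Now let $\gamma$ be a fastest trip on $[0,\ell]$, and let $0\le s\le t\le\ell$. By the triangle inequality and (3),
$$\ell+c=\rho(\gamma(0),\gamma(\ell))\le(s+c)+\rho(\gamma(s),\gamma(t))+(\ell-t+c).$$
Thus $\rho(\gamma(s),\gamma(t))\ge t-s-c$. Together with (3), this says that $\gamma$ is $c$-straight. ∎

## 3. Finding and weighting a straight walk

**Lemma 3.** *Let $H$ be nonempty and connected, with a line-decomposition whose bags are finite and nonempty. Then some $3c$-straight walk meets every bag.*

*Proof.* Any finitely many bags are met by a single $c$-straight walk: take a fastest trip from a vertex in the first of them to a vertex in the last. If $H$ is finite, there are only finitely many distinct bags, and we are done. In general we take a limit and fill its gaps.

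*Taking a limit.* Fix a bag $B_0$. For each bag $B$, let
$$r(B)=c+\max\{\rho(x,y):x\in B_0,\ y\in B\}.$$
We claim that there are a set $S$ of times and a $c$-straight map $\gamma:S\to V(H)$ such that, for every bag $B$,
$$\gamma(t)\in B\quad\text{for some }t\in S\text{ with }|t|\le r(B). \tag{4}$$

Let $X=V(H)\cup\{*\}$ be the one-point compactification of the discrete space $V(H)$. Regard partial maps from $\mathbb T$ to $V(H)$ as points of $X^{\mathbb T}$, with $*$ meaning "undefined". This space is compact by Tychonoff's theorem. For each time $t$ and vertex $x$, the condition $\gamma(t)=x$ is both open and closed. Being $c$-straight is therefore a closed condition, since it just forbids certain pairs of values $\gamma(s)=x$, $\gamma(t)=y$. For each $B$, condition (4) is a finite union of closed conditions, so it too is closed.

Given finitely many bags, choose a $c$-straight walk meeting them and $B_0$, and shift it so that $\gamma(0)\in B_0$. Whenever $\gamma(t)\in B$, we have $|t|\le\rho(\gamma(0),\gamma(t))+c\le r(B)$. So this walk satisfies (4) for the given bags. The claim follows by compactness.

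*Filling the gaps.* If $p<q$ are consecutive elements of $S$, then $\rho(\gamma(p),\gamma(q))\le q-p+c$. Hence there is a trip from $\gamma(p)$ to $\gamma(q)$ of duration at most $q-p$, and by waiting we can make its duration exactly $q-p$. Use one such trip to define $\gamma$ on $[p,q]$. Doing this for all consecutive pairs extends $\gamma$ to a walk, which meets every bag by (4).

It remains to check straightness. Abbreviate $\rho(\gamma(s),\gamma(t))$ to $\rho[s,t]$. For a time $s$ in the domain, let $s^-\le s\le s^+$ be the nearest elements of $S$ on either side, both equal to $s$ if $s\in S$. Then $\gamma$ is a trip on $[s^-,s^+]$. For $s\le t$, straightness on $S$, the triangle inequality and (3) give
$$t^+-s^--c\le\rho[s^-,t^+]\le(s-s^-+c)+\rho[s,t]+(t^+-t+c),$$
so $\rho[s,t]\ge t-s-3c$. If $[s,t]$ meets $S$, then $s^+\le t^-$, and
$$\rho[s,t]\le\rho[s,s^+]+\rho[s^+,t^-]+\rho[t^-,t]\le t-s+3c.$$
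Otherwise $s$ and $t$ belong to the same inserted trip, and (3) applies. So $\gamma$ is $3c$-straight. ∎

**Lemma 4.** *Let $Y$ be the set of vertices visited by a $3c$-straight walk $\gamma$. There is $w:E(H[Y])\to\{0,\dots,5c\}$ such that, with $\operatorname{dist}_w$ measured in $H[Y]$,*
$$\rho(x,y)-4c\le\operatorname{dist}_w(x,y)\le\rho(x,y)+4c+25Nc^2\qquad\text{for all }x,y\in Y.$$

*Proof.* By straightness, two visits to the same vertex are at most $4c$ apart in time. So each $y\in Y$ has a last visit, at time $\lambda(y)$, say. Define
$$h(y)=\lfloor\lambda(y)\rfloor,\qquad w(xy)=|h(x)-h(y)| .$$
For each edge $xy$ of $H[Y]$, straightness gives
$$|\lambda(x)-\lambda(y)|\le(c+1)+3c\le5c, \tag{5}$$
and so $w(xy)\le5c$, since $5c$ is an integer. For all $x,y\in Y$, straightness also gives
$$\big|\,\rho(x,y)-|h(x)-h(y)|\,\big|\le3c+1\le4c. \tag{6}$$
Every path of $H[Y]$ from $x$ to $y$ has weight at least $|h(x)-h(y)|$, so (6) proves the lower bound.

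For the upper bound, assume $\lambda(x)\le\lambda(y)$. Every $z\in Y$ with $\lambda(z)<\lambda(y)$ has a neighbour with a larger value of $\lambda$, namely $\gamma(\lambda(z)+1/N)$. Start at $x$ and repeatedly move to this neighbour, stopping when we reach $y$ or when the next move would take $\lambda$ above $\lambda(y)$. Let $z$ be the vertex where we stop.

Since $h$ never decreases along this path, its weight is
$$h(z)-h(x)\le h(y)-h(x)\le\rho(x,y)+4c.$$
By (5), we have $0\le\lambda(y)-\lambda(z)\le5c$. So following $\gamma$ from time $\lambda(z)$ to time $\lambda(y)$ takes us from $z$ to $y$ along at most $5cN$ edges, each of weight at most $5c$. ∎

## 4. The induction

Put $A=25Nc^2+15c$.

**Proposition 5.** *Suppose $H$ and $d$ satisfy (1), and $H$ has a line-decomposition with all bags of size at most $m$. Then there is $w:E(H)\to\{0,\dots,5c\}$ such that, for all $x,y\in V(H)$:*

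*(a) every path from $x$ to $y$ has weight at least $d(x,y)-4c$;*

*(b) if there is a trip from $x$ to $y$ of duration $\ell$, then $\operatorname{dist}_w(x,y)\le\ell+(2^m-1)A$.*

*Proof.* We use induction on $m$. If $m=0$, then $H$ has no vertices. Let $m\ge1$. By treating components separately and discarding empty bags, we may assume that $H$ is nonempty and connected and that all bags are nonempty.

Let $Y$ be the vertex set of the walk given by Lemma 3. Deleting $Y$ leaves at most $m-1$ vertices in each bag. Define $w$ as follows:

- on $H[Y]$, use Lemma 4;
- on $H-Y$, use the inductive hypothesis, with the restriction of $d$ and the same $N$ and $c$;
- give weight $5c$ to each *crossing edge*, that is, each edge with exactly one end in $Y$.

(a) Consider a path from $x$ to $y$ with $j$ crossing edges. Removing them leaves $j+1$ subpaths, possibly single vertices, each lying in $H[Y]$ or in $H-Y$. Each subpath has weight at least the $d$-distance between its ends *minus* $4c$. This holds in $H[Y]$ by Lemma 4 and $d\le\rho$, and in $H-Y$ by induction. By (1), each crossing edge has weight at least the $d$-distance between its ends *plus* $4c$. By the triangle inequality for $d$, the total weight is at least
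$$d(x,y)-4c(j+1)+4cj=d(x,y)-4c .$$

(b) Let $\beta$ be a trip on $[0,\ell]$ from $x$ to $y$. If it avoids $Y$, it is a trip in $H-Y$, and induction applies. Otherwise, let $s$ and $t$ be the first and last times at which it is in $Y$. By Lemma 4 and (3),
$$\operatorname{dist}_w(\beta(s),\beta(t))\le(t-s)+5c+25Nc^2 .$$
If $s>0$, the part of $\beta$ up to time $s$ consists of a trip in $H-Y$ followed by one crossing edge. So by induction,
$$\operatorname{dist}_w(x,\beta(s))\le s+(2^{m-1}-1)A+5c .$$
This also holds trivially if $s=0$. Symmetrically,
$$\operatorname{dist}_w(\beta(t),y)\le(\ell-t)+(2^{m-1}-1)A+5c .$$
Adding the three inequalities gives $\operatorname{dist}_w(x,y)\le\ell+(2^m-2)A+A$, as required. ∎

## 5. Proof of Theorem 1

Put $N=L+C$ and $a=L(N+C)+C$, so that $c=2a+1$. For each $x\in V(H)$, choose $\psi(x)\in V(G)$ with $\operatorname{dist}_H(x,\phi(\psi(x)))\le C$. Define the pseudometric
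$$d(x,y)=\operatorname{dist}_G(\psi(x),\psi(y)).$$
For $x\in V(H)$ and $g\in V(G)$, we have
$$\operatorname{dist}_H(x,\phi(g))\le N\quad\Longrightarrow\quad\operatorname{dist}_G(\psi(x),g)\le a, \tag{7}$$
because $\phi(\psi(x))$ and $\phi(g)$ are then at distance at most $N+C$.

If $xy$ is an edge of $H$, then $\operatorname{dist}_H(x,\phi(\psi(y)))\le1+C\le N$, so (7) gives $d(x,y)\le a\le c$. Thus (1) holds. Let $w$ be given by Proposition 5 with $m=k+1$, and let $u,v\in V(G)$.

*Lower bound.* By (7) and Proposition 5(a),
$$\operatorname{dist}_G(u,v)\le d(\phi(u),\phi(v))+2a\le\operatorname{dist}_w(\phi(u),\phi(v))+5c .$$

*Upper bound.* We may assume that $n=\operatorname{dist}_G(u,v)$ is finite. Let $g_0,\dots,g_n$ be a shortest path of $G$ from $u$ to $v$. Since $\operatorname{dist}_H(\phi(g_i),\phi(g_{i+1}))\le N$, there is a walk $\gamma$ on $[0,n]$ with $\gamma(i)=\phi(g_i)$ for $i=0,\dots,n$. Each $\gamma(t)$ is within distance $N$ of $\phi(g_{\lfloor t\rfloor})$, so (7) gives
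$$d(\gamma(s),\gamma(t))\le\big|\lfloor s\rfloor-\lfloor t\rfloor\big|+2a\le|s-t|+c .$$
Hence $\gamma$ is a trip of duration $n$. Since $N\ge2$ and $c\ge9$, we have $A\le26Nc^2$, and Proposition 5(b) gives
$$\operatorname{dist}_w(\phi(u),\phi(v))\le n+2^{k+1}A\le n+C' .$$

*Density.* Each $x\in V(H)$ is joined to $\phi(\psi(x))$ by a path with at most $C$ edges. Its weight is at most $5cC\le C'$. ∎

The unweighted form of the theorem [6, 1.3] follows at once.

**Corollary 6.** *Under the hypotheses of Theorem 1, there is a $(1,C')$-quasi-isometry from $G$ to a graph obtained from $H$ by subdividing and contracting edges.*

*Proof.* Replace each edge $e$ with $w(e)>0$ by a path of $w(e)$ edges, and then contract the edges of weight zero. Distances between the images of the original vertices are given by $\operatorname{dist}_w$. Every other vertex is within distance $5c$ of one of these images, and $5cC+5c\le C'$. ∎
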